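\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}\def\be{\beta}\def\ka{\kappa}\def\la{\lambda}
\def\om{\omega}\def\La{\Lambda}\def\ul{\underline}
\def\C{\mathbb{C}}\def\N{\mathbb{N}}\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\fK{\mathfrak{K}}\def\fL{\mathfrak{L}}\def\fM{\mathfrak{M}}
\def\fQ{\mathfrak{Q}}\def\fS{\mathfrak{S}}

\title[Direct comparison of solutions of the Borel problem]
{A direct comparison of the optimal solutions\\ of the Borel problem in the Roumieu case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
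Nenning, Rainer, and Schindl compared the known solutions of the mixed Borel problem for
ultradifferentiable classes of Roumieu type. We give a short, elementary, and self-contained
proof of their result, based on a series expansion of the weight of Bonet, Meise, and Taylor.
The proof also shows that all their inclusions between the derived sequence spaces are equalities.
\end{abstract}

\maketitle

\section{Introduction}

For $f\in C^\infty(\R)$ write $j^\infty f:=(f^{(k)}(0))_{k\in\N}$. Every sequence is of this form,
but if $f$ is required to lie in a non-quasianalytic Roumieu class $\cE^{\{\fM\}}(\R)$, then in general
only a part of the corresponding sequence space $\La^{\{\fM\}}$ is reached. The mixed Borel problem
is to decide which weighted sequence spaces lie in $j^\infty\cE^{\{\fM\}}(\R)$.
Starting from a weight sequence $M$ or a weight function $\om$, four weights are known to produce such spaces:
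\begin{enumerate}
\item The sequence $L$ of Schindl \cite{Sch}, the largest one allowed by the criterion of
Schmets and Valdivia \cite{SV}. Its log-convex minorant is denoted by $\ul L$.
\item The strongly log-convex sequence $S$ of Rainer and Schindl \cite{RS17}, which has its origin in \cite{Pet}.
\item The function $\ka_\om$ of Bonet, Meise, and Taylor \cite{BMT}, which also gives rise to a sequence $K$.
\item The sequence $Q$ of Carleson \cite{Car}.
\end{enumerate}
Applied to all members of a weight matrix $\fM$, these constructions give families $\fL$, $\ul\fL$, $\fS$,
$\fK$, and $\fQ$; all definitions are recalled below.

The main result of Nenning, Rainer, and Schindl \cite[(1.2), (1.3)]{NRS} is the following.
If $\fM$ is non-quasianalytic and has R-moderate growth, then
\begin{equation}\label{eq:NRS1}
\begin{gathered}
\La^{\{\fS\}}\subseteq\La^{\{\fK\}}=\La^{\{\fQ\}}\subseteq\La^{\{\ul\fL\}}\subseteq\La^{\{\fL\}}
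\subseteq j^\infty\cE^{\{\fM\}}(\R),\\
\La^{\{\fM'\}}\subseteq j^\infty\cE^{\{\fM\}}(\R)\implies\La^{\{\fM'\}}\subseteq\La^{\{\fL\}},
\end{gathered}
\end{equation}
where the members of $\fM'$ are assumed to satisfy $\liminf_k(M'_k/k!)^{1/k}>0$.
If $\fM=\fM_\om$ for a non-quasianalytic weight function $\om$, then
\begin{equation}\label{eq:NRS2}
\La^{\{\ka_\om\}}=\La^{\{\fK\}}=\La^{\{\fQ\}}=\La^{\{\ul\fL\}}.
\end{equation}

In \cite{NRS} the families $\fK$ and $\ul\fL$ are compared by way of extension theorems.
One direction combines Carleson's moment theorem with the theorem of Schmets and Valdivia.
The other needs a generalization of the necessity part of \cite{BMT}, proved by duality with spaces
of entire functions. The sequel \cite{NRS2} on the Beurling case also connects the two kinds of conditions
through extension theorems. Here we compare the weights directly and obtain a statement
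that contains \eqref{eq:NRS1} and \eqref{eq:NRS2}.

\begin{theorem}\label{thm:main}
Let $\fM$ be a non-quasianalytic weight matrix.
\begin{enumerate}
\item $\La^{\{\fS\}}=\La^{\{\ul\fL\}}=\La^{\{\fL\}}\subseteq j^\infty\cE^{\{\fM\}}(\R)$.
\item If $\fM'$ is any family of positive sequences with
$\La^{\{\fM'\}}\subseteq j^\infty\cE^{\{\fM\}}(\R)$, then $\La^{\{\fM'\}}\subseteq\La^{\{\fL\}}$.
\item If $\fM$ has R-moderate growth, then $\La^{\{\fK\}}=\La^{\{\fQ\}}=\La^{\{\fL\}}$.
\item If $\om$ is a non-quasianalytic weight function, then \textup{(1)--(3)} apply to $\fM=\fM_\om$,
and $\La^{\{\ka_\om\}}=\La^{\{\fL\}}$.
\end{enumerate}
\end{theorem}

Thus the passage from $\fL$ to $\ul\fL$ in \eqref{eq:NRS2} is unnecessary, and so are the additional hypotheses
under which equality of the sequence spaces is obtained in \cite[Section 4.5]{NRS}.

The idea is to expand $\ka_{\om_M}$ in a series with one term for each quotient $\mu_\ell=M_\ell/M_{\ell-1}$.
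Splitting this series at $\ell=k$ shows that
\[
e^{-2k}L_k\le\max_{t\ge1}t^ke^{-\ka_{\om_M}(t)}\le L_k\quad\text{for all large }k.
\]
This estimate (Lemma \ref{lem:L}) is the main new point, and it replaces both detours through extension theorems.
The two assertions about $j^\infty$ are proved as well, by a shortened form of the method of Petzsche \cite{Pet}
and Schmets--Valdivia \cite{SV} (see also \cite{JSS}): monomials are multiplied by cutoff functions,
and flat functions are estimated as in Bang \cite{Bang}. Beyond calculus and convolution,
we use only the theorems of Baire and Arzel\`a--Ascoli.

Section \ref{sec:weights} fixes the notation and records the series.
Extensions are constructed in Section \ref{sec:solution}.
Parts (1)--(3) of the theorem are proved in Section \ref{sec:derived} and part (4) in Section \ref{sec:classical}.

\section{Weights}\label{sec:weights}

\subsection{Weight functions}

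By a \emph{pre-weight function} we mean a continuous increasing $\om:[0,\infty)\to[0,\infty)$ such that
$\om(0)=0$, $\om(t)/\log t\to\infty$ as $t\to\infty$, and $y\mapsto\om(e^y)$ is convex.
It is a \emph{weight function} if $\om(2t)=O(\om(t))$ as $t\to\infty$, and \emph{non-quasianalytic} if
\[
\ka_\om(t):=\int_1^\infty\frac{\om(ts)}{s^2}\,ds=t\int_t^\infty\frac{\om(s)}{s^2}\,ds
\]
is finite. In that case the first integral shows that $\ka_\om$ is a pre-weight function with $\ka_\om\ge\om$.
The second shows that $\ka_\om(2t)\le2\ka_\om(t)$, so $\ka_\om$ is a weight function.

\subsection{Weight sequences}

A \emph{weight sequence} has the form $M_k=\mu_1\cdots\mu_k$, $M_0=1$, with
$1\le\mu_1\le\mu_2\le\cdots\to\infty$. It is \emph{non-quasianalytic} if $\sum_\ell1/\mu_\ell<\infty$.
For positive sequences, $M\preceq N$ stands for $\sup_{k\ge1}(M_k/N_k)^{1/k}<\infty$.
If also $N\preceq M$, the sequences are \emph{equivalent}. Finitely many terms do not affect these relations.

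For continuous $u:[1,\infty)\to\R$ with $u(t)/\log t\to\infty$ we put
\[
W(u)_k:=\max_{t\ge1}t^ke^{-u(t)},\qquad k\in\N.
\]
In the notation of \cite{NRS} this is $\exp\varphi_u^*(k)$. As a supremum of geometric sequences, $W(u)$ is log-convex.
For two such functions $u,v$ and $H\ge1$,
\begin{equation}\label{eq:order}
v(t)\le u(Ht)\text{ for all large }t\implies W(u)\preceq W(v).
\end{equation}
Indeed, $s^ke^{-u(s)}\le H^kW(v)_k$ for large $s=Ht$. The remaining bounded range of $s$
contributes at most $C^{k+1}$, and $W(v)_k\ge e^{-v(1)}$.

\subsection{Associated function}

Let $M$ be a weight sequence. Since $\mu$ is increasing,
\[
\om_M(t):=\log\sup_{k\in\N}\frac{t^k}{M_k}=\sum_{\ell\ge1}\log^+\frac t{\mu_\ell},
\]
and this is a pre-weight function. We abbreviate $\ka_M:=\ka_{\om_M}$. With
\[
h(x):=\int_1^\infty\frac{\log^+(xs)}{s^2}\,ds=
\begin{cases}x&\text{if }0\le x\le1,\\1+\log x&\text{if }x\ge1,\end{cases}
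\]
termwise integration gives
\begin{equation}\label{eq:series}
\ka_M(t)=\sum_{\ell\ge1}h\Big(\frac t{\mu_\ell}\Big)=\om_M(t)+t\sum_{\ell\ge1}\frac1{\max\{\mu_\ell,t\}}.
\end{equation}
(In terms of counting functions this computation is classical; cf.\ \cite[Section 4]{Kom}.)
In particular $\ka_M(1)=\sum_\ell1/\mu_\ell$, so $\ka_M$ is finite exactly when $M$ is non-quasianalytic.
We then set
\[
G=G(M):=W(\ka_M).
\]

\subsection{Weight matrices}

A \emph{weight matrix} is a family $\fM=\{M^{(\al)}:\al>0\}$ of weight sequences that increases pointwise with $\al$.
It is \emph{non-quasianalytic} if each member is. It has \emph{R-moderate growth} if for each $M\in\fM$
there are $N\in\fM$ and $C\ge1$ with $M_{j+k}\le C^{j+k}N_jN_k$ for all $j,k$.
Two families of positive sequences are \emph{R-equivalent} if each member of either family is $\preceq$
some member of the other.

For a weight function $\om$ let
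\[
\fM_\om:=\{W(\om/\al):\al>0\}.
\]
Passing from $\om$ to the \emph{normalized} weight $\max\{\om-\om(1),0\}$, which vanishes on $[0,1]$, only
multiplies each of these sequences by a constant. If $\om$ is normalized, then $\fM_\om$ is a weight matrix.
It has R-moderate growth, because $W(u)_{j+k}\le W(u/2)_j\,W(u/2)_k$.

\subsection{Function and sequence spaces}

Let $\fM$ be a family of positive sequences. The space $\La^{\{\fM\}}$ consists of all $a\in\C^\N$ for which there are
$M\in\fM$ and $C,\rho\ge1$ with $|a_k|\le C\rho^kM_k$ for all $k$.
The space $\cE^{\{\fM\}}(\R)$ consists of all $f\in C^\infty(\R)$ such that $(\sup_I|f^{(k)}|)_k\in\La^{\{\fM\}}$
for each compact interval $I$. R-equivalent families give the same spaces.
For a single sequence we write $\La^{\{M\}}$ and $\cE^{\{M\}}(\R)$.

For a weight function $\om$, the spaces $\La^{\{\om\}}$ and $\cE^{\{\om\}}(\R)$ are defined in the same way from $\fM_\om$,
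but with $\rho=1$. Given $\rho\ge1$, there is $A\ge1$ with $\om(\rho t)\le A\om(t)+A$, and then
$\rho^kW(\om/\al)_k\le e^{1/\al}W(\om/(A\al))_k$. Hence
\begin{equation}\label{eq:omspace}
\La^{\{\om\}}=\La^{\{\fM_\om\}},\qquad\cE^{\{\om\}}(\R)=\cE^{\{\fM_\om\}}(\R).
\end{equation}

\section{A solution of the Borel problem}\label{sec:solution}

In this section and the next, $M$ is a non-quasianalytic weight sequence.
The two summands on the right of \eqref{eq:series} control, respectively, the derivatives and the support
of a cutoff function. This gives the following lemma.

\begin{lemma}\label{lem:chi}
For each $k\in\N$ there is $\chi_k\in C^\infty(\R)$ such that
\[
\chi_k^{(j)}(0)=\delta_{jk}\quad\text{and}\quad|\chi_k^{(j)}|\le4^jM_j/G_k,\qquad j\in\N.
\]
\end{lemma}

\begin{proof}
Choose $t\ge1$ with $G_k=t^ke^{-\ka_M(t)}$. Put $\nu_\ell:=\max\{\mu_\ell,t\}$,
$N_j:=\nu_1\cdots\nu_j$, and $d:=\sum_\ell1/\nu_\ell$. Then $\ka_M(t)=\om_M(t)+td$ by \eqref{eq:series}, and
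\[
t^iN_{j-i}\le N_j\le e^{\om_M(t)}M_j,\qquad0\le i\le j.
\]

We use the standard cutoff function (cf.\ \cite[Theorem 1.3.5]{Hor}). Let $\phi$ be the convolution of the indicator
function of $[-\frac{2d}3,\frac{2d}3]$ with all the uniform probability densities on
$[-\frac1{3\nu_\ell},\frac1{3\nu_\ell}]$, $\ell\ge1$. Then $\phi=1$ near $0$ and $\phi=0$ outside $[-d,d]$.
The derivative of the $\ell$-th density is a measure of total variation $3\nu_\ell$.
Differentiating each of the first $j$ densities once, we see that $\phi$ is smooth and $|\phi^{(j)}|\le3^jN_j$.

The function $\chi_k(x):=\phi(x)x^k/k!$ has the required jet. Since $|x|^m/m!\le t^{-m}e^{td}$ for $|x|\le d$,
the Leibniz rule gives
\[
|\chi_k^{(j)}|\le\sum_{i=0}^{\min\{j,k\}}\binom ji\,t^{i-k}e^{td}\,3^{j-i}N_{j-i}
\le4^jt^{-k}e^{td+\om_M(t)}M_j=\frac{4^jM_j}{G_k}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:ext}
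$\La^{\{G\}}\subseteq j^\infty\cE^{\{M\}}(\R)$.
\end{proposition}

\begin{proof}
Suppose that $|a_k|\le C\rho^kG_k$ and set $f(x):=\sum_ka_k(2\rho)^{-k}\chi_k(2\rho x)$.
The $j$-th derivative of the $k$-th term is bounded by $C2^{-k}(8\rho)^jM_j$.
So $f\in\cE^{\{M\}}(\R)$ and $j^\infty f=a$.
\end{proof}

\section{The derived weights and their optimality}\label{sec:derived}

\subsection{The derived sequence $L$}

For $k\ge1$ put
\[
T_k:=\sum_{\ell\ge k}\frac1{\mu_\ell},\qquad\la_k:=\frac k{T_k},\qquad
L_k:=\min_{0\le j<k}\la_k^{k-j}M_j,
\]
and let $L_0:=1$. The largest log-convex minorant of $L=L(M)$ is $\ul L$.
Going from $j-1$ to $j$ in the minimum replaces one factor $\la_k$ by $\mu_j$. As $\mu$ is increasing, it follows that
\begin{equation}\label{eq:product}
L_k=\la_k\prod_{\ell=1}^{k-1}\min\{\mu_\ell,\la_k\}.
\end{equation}
Note that $T_k\le1$ for all large $k$.

\begin{lemma}\label{lem:L}
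If $T_k\le1$, then $e^{-2k}L_k\le G_k\le L_k$. Consequently, $G$, $\ul L$, and $L$ are equivalent.
\end{lemma}

\begin{proof}
In \eqref{eq:series} use $h(x)\le1+\log^+x$ for $\ell<k$ and $h(x)\le x$ for $\ell\ge k$. By \eqref{eq:product},
\[
\ka_M(\la_k)\le k+\sum_{\ell=1}^{k-1}\log^+\frac{\la_k}{\mu_\ell}+\la_kT_k=2k+\log\frac{\la_k^k}{L_k}.
\]
Since $\la_k\ge1$, we get $G_k\ge\la_k^ke^{-\ka_M(\la_k)}\ge e^{-2k}L_k$.

For $t\ge\mu_k$ the first $k$ terms of the series equal $1+\log(t/\mu_\ell)$, so $t^ke^{-\ka_M(t)}$ decreases there.
Thus $G_k=t^ke^{-\ka_M(t)}$ for some $t\le\mu_k$. For this $t$ the terms with $\ell\ge k$ add up to $tT_k=kt/\la_k$.
Since $h\ge\log^+$, we find, for $0\le j<k$,
\[
\ka_M(t)\ge\log\frac{t^j}{M_j}+k\frac t{\la_k}\ge\log\frac{t^j}{M_j}+(k-j)\log\frac t{\la_k}.
\]
This says $G_k\le\la_k^{k-j}M_j$, whence $G_k\le L_k$.

Finally, $cG\le L$ for some $c>0$, and $cG$ is log-convex. So $cG\le\ul L\le L\preceq G$.
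\end{proof}

\subsection{Optimality of $L$}

The next lemma is a converse of Lemma \ref{lem:chi}. The stepwise estimate of a flat function in its proof
is a version of Bang's argument \cite{Bang}; compare \cite[Lemma 3.2]{Rai}.

\begin{lemma}\label{lem:Bang}
Let $T_k\le1$. If $f\in C^\infty([0,1])$ satisfies $|f^{(j)}|\le M_j$ and $f^{(j)}(0)=c\,\delta_{jk}$ for all $j\in\N$,
then $|c|\le2\cdot4^kL_k$.
\end{lemma}

\begin{proof}
The function $g(x):=f(x)-cx^k/k!$ is flat at $0$. Since $|c|\le M_k$, we have $|g^{(j)}|\le2M_j$ for $j\ge k$. Therefore
\[
B(x):=\sup_{j\in\N}\ \sup_{0\le y\le x}\frac{|g^{(j)}(y)|}{2^jM_j}
\]
is finite, and $B(0)=0$. For $m\ge k$ and $x':=x+\frac1{4\mu_m}\le1$ we claim that
\begin{equation}\label{eq:step}
B(x)\le2^{-m}\implies B(x')\le2^{1-m}.
\end{equation}
In the supremum defining $B(x')$, the quotients with $j\ge m$ are at most $2^{1-m}$.
By the mean value inequality, those with $j<m$ are at most
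\[
B(x)+(x'-x)\,2\mu_{j+1}B(x')\le2^{-m}+\tfrac12B(x').
\]
So $B(x')\le\max\{2^{1-m},2^{-m}+\frac12B(x')\}$, which proves \eqref{eq:step}.

Start at $x=0$ and apply \eqref{eq:step} with $m=n,n-1,\dots,k$. This gives
$B(\frac14\sum_{\ell=k}^n1/\mu_\ell)\le2^{1-k}$. Letting $n\to\infty$, we obtain
$|g^{(j)}(T_k/4)|\le M_j$ for $j<k$. Hence
\[
|c|\,\frac{(T_k/4)^{k-j}}{(k-j)!}=|(f-g)^{(j)}(T_k/4)|\le2M_j,\qquad0\le j<k.
\]
As $(k-j)!\le k^{k-j}$, we conclude that $|c|\le2\cdot4^k\la_k^{k-j}M_j$ for all $j<k$.
\end{proof}

\begin{proposition}\label{prop:opt}
Let $\fM$ be a non-quasianalytic weight matrix and $M'$ a positive sequence with
$\La^{\{M'\}}\subseteq j^\infty\cE^{\{\fM\}}(\R)$. Then $M'\preceq L(M)$ for some $M\in\fM$.
\end{proposition}

\begin{proof}
Let $X$ be the Banach space of sequences with $\|a\|:=\sup_k|a_k|/M'_k<\infty$. For integers $n\ge1$ the sets
\[
F_n:=\{f\in C^\infty([0,1]):|f^{(j)}|\le n^{j+1}M^{(n)}_j\text{ for all }j\}
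\]
are compact in $C^\infty([0,1])$, by the Arzel\`a--Ascoli theorem. So the sets $X\cap j^\infty F_n$ are closed in $X$.
They are convex and symmetric, and by assumption they cover $X$.
By Baire's theorem, one of them contains a ball $\{\|a\|\le\varepsilon\}$.
For each $k$ we thus find $f\in F_n$ with $f^{(j)}(0)=\varepsilon M'_k\delta_{jk}$.
Lemma \ref{lem:Bang}, applied to $x\mapsto f(x/n)/n$, gives
$\varepsilon n^{-k-1}M'_k\le2\cdot4^kL(M^{(n)})_k$ for all large $k$.
\end{proof}

\subsection{The derived sequence $S$}

The sequence $S=S(M)$ is given by
\[
S_k:=\tau_1^k\prod_{\ell=1}^k\frac\ell{\tau_\ell},\qquad\tau_\ell:=\frac\ell{\mu_\ell}+T_\ell.
\]

\begin{lemma}\label{lem:S}
We have $(4e)^{-k}L_k\le\tau_1^{-k}S_k\le L_k$ for $k\ge1$. So $S$ and $L$ are equivalent.
\end{lemma}

\begin{proof}
Let $1\le\ell\le k$. From $T_k\le T_\ell\le(k-\ell)/\mu_\ell+T_k$ and $T_k=k/\la_k$ we get
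\[
\ell\Big(\frac1{\mu_\ell}+\frac1{\la_k}\Big)\le\tau_\ell\le k\Big(\frac1{\mu_\ell}+\frac1{\la_k}\Big),
\]
and therefore
\[
\frac\ell{2k}\min\{\mu_\ell,\la_k\}\le\frac\ell{\tau_\ell}\le\min\{\mu_\ell,\la_k\}.
\]
Take the product over $\ell=1,\dots,k$. By \eqref{eq:product} and $\la_k\le k\mu_k$, the product of the minima lies
between $L_k/k$ and $L_k$. It remains to use $k!\ge(k/e)^k$ and $k\le2^k$.
\end{proof}

\begin{remark}
The relation $S\preceq L$ is known, and it is the only part of Lemma \ref{lem:S} that \eqref{eq:NRS1} requires.
The converse is proved in \cite{Sch} under an additional assumption, and the introduction of that paper
announces an example in which the two optimal sequences differ. We have not examined that example.
By Lemma \ref{lem:S}, the difference cannot be a failure of equivalence.
\end{remark}

\subsection{The derived sequences $K$ and $Q$}

As in \cite{NRS}, put $\widetilde\om_M(t):=\om_M(t)+\log(1+t^2)$ and
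\[
K:=W(\ka_{\widetilde\om_M}),\qquad
Q_k:=\sup_{t>0}t^{k+\frac12}e^{-\frac12P_M(t)},\qquad
P_M(t):=\frac2\pi\int_0^\infty\frac{\widetilde\om_M(ts)}{1+s^2}\,ds.
\]
Here $P_M(t)$ is the value at $it$ of the harmonic extension of $x\mapsto\widetilde\om_M(|x|)$.
The families $\fL$, $\ul\fL$, $\fS$, $\fK$, and $\fQ$ consist of the sequences $L$, $\ul L$, $S$, $K$, and $Q$
derived from the members of $\fM$.

The only role of R-moderate growth is to absorb constant factors in front of $\ka_M$
(cf.\ \cite[Proposition 3.6]{Kom} and \cite[Section 3.2]{NRS}).

\begin{lemma}\label{lem:absorb}
Let $\fM$ be a non-quasianalytic weight matrix of R-moderate growth and let $A\ge1$.
For each $\al>0$ let $u_\al:[1,\infty)\to\R$ be continuous with
\[
A^{-1}\ka_{M^{(\al)}}(t)\le u_\al(t)\le A\,\ka_{M^{(\al)}}(t)\quad\text{for all large }t.
\]
Then $\{W(u_\al):\al>0\}$ is R-equivalent to $\fL$.
\end{lemma}

\begin{proof}
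If $M_{2j}\le C^{2j}N_j^2$ for all $j$, then $(t^j/N_j)^2\le(Ct)^{2j}/M_{2j}$. Hence $2\om_N(t)\le\om_M(Ct)$
and $2\ka_N(t)\le\ka_M(Ct)$. By iteration, for each $\al$ there are $\be$ and $H\ge1$ with
$A\ka_{M^{(\be)}}(t)\le\ka_{M^{(\al)}}(Ht)$. For large $t$ it follows that
\[
u_\be(t)\le\ka_{M^{(\al)}}(Ht)\quad\text{and}\quad\ka_{M^{(\be)}}(t)\le u_\al(Ht).
\]
By \eqref{eq:order}, $G(M^{(\al)})\preceq W(u_\be)$ and $W(u_\al)\preceq G(M^{(\be)})$. Now use Lemma \ref{lem:L}.
\end{proof}

\begin{proposition}\label{prop:KQ}
If $\fM$ is a non-quasianalytic weight matrix of R-moderate growth, then $\fK$ and $\fQ$ are R-equivalent to $\fL$.
\end{proposition}

\begin{proof}
For $M\in\fM$ we have $\ka_{\widetilde\om_M}(t)=\ka_M(t)+O(\log t)$ and $\log t=o(\ka_M(t))$.
So Lemma \ref{lem:absorb} with $A=2$ settles the case of $\fK$.

Split the integral defining $P_M(t)$ at $s=1$, as in \cite[Section 3.1]{NRS}. The part over $[0,1]$ lies between $0$ and
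$\widetilde\om_M(t)\le\ka_{\widetilde\om_M}(t)$, and $s^2\le1+s^2\le2s^2$ for $s\ge1$. Thus
\[
\tfrac1\pi\ka_{\widetilde\om_M}\le P_M\le\tfrac4\pi\ka_{\widetilde\om_M}.
\]
So Lemma \ref{lem:absorb} with $A=7>2\pi$ applies to the functions $u(t):=\frac12P_M(t)-\frac12\log t$, $M\in\fM$.
Finally, $Q$ is equivalent to $W(u)$, since $e^{-u(1)}\le W(u)_k\le Q_k\le\max\{1,W(u)_k\}$.
\end{proof}

Part (1) of Theorem \ref{thm:main} now follows from Proposition \ref{prop:ext} and Lemmas \ref{lem:L} and \ref{lem:S},
applied to each $M\in\fM$. Parts (2) and (3) follow from Propositions \ref{prop:opt} and \ref{prop:KQ}, respectively.

\section{Classical cases}\label{sec:classical}

\subsection{Braun--Meise--Taylor classes}

It remains to prove part (4). As in \cite{NRS}, we take $\om$ normalized.
This changes $\ka_\om$ on $[1,\infty)$ only by an additive constant, so none of the spaces is affected.
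We have already seen that $\fM_\om$ has R-moderate growth.

\begin{proposition}\label{prop:BMT}
If $\om$ is a non-quasianalytic weight function, then $\fM_\om$ is non-quasianalytic, and
the family $\fL$ derived from it satisfies $\La^{\{\fL\}}=\La^{\{\ka_\om\}}$.
\end{proposition}

\begin{proof}
Fix $\al>0$ and let $M:=W(\om/\al)$. We first check the following form of a standard estimate
(cf.\ \cite[Lemma 5.7]{RS14}):
\begin{equation}\label{eq:omM}
\om(t)/\al-\log t\le\om_M(t)\le\om(t)/\al,\qquad t\ge1.
\end{equation}
The upper bound holds because $M_k\ge t^ke^{-\om(t)/\al}$ for all $k$.
For the lower bound let $p\ge0$ be the right derivative of the convex function $y\mapsto\om(e^y)/\al$ at $\log t$.
Then $s\mapsto s^pe^{-\om(s)/\al}$ is maximal at $s=t$. For $k:=\lfloor p\rfloor$ we get
$M_k\le t^pe^{-\om(t)/\al}\le t^{k+1}e^{-\om(t)/\al}$, as required.

Integrating \eqref{eq:omM} gives
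\[
\ka_\om(t)/\al-1-\log t\le\ka_M(t)\le\ka_\om(t)/\al,\qquad t\ge1.
\]
So $\fM_\om$ is non-quasianalytic, and Lemma \ref{lem:absorb} applies with $u_\al:=\ka_\om/\al$ and $A=2$.
It shows that $\fM_{\ka_\om}$ is R-equivalent to $\fL$. By \eqref{eq:omspace},
$\La^{\{\ka_\om\}}=\La^{\{\fM_{\ka_\om}\}}=\La^{\{\fL\}}$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}, and with it of \eqref{eq:NRS1} and \eqref{eq:NRS2}.

\subsection{Denjoy--Carleman classes}

For a constant weight matrix, R-moderate growth is the usual moderate growth of its only member.
The results of Sections \ref{sec:solution} and \ref{sec:derived} then read as follows.

\begin{corollary}
For every non-quasianalytic weight sequence $M$ and every positive sequence $M'$,
\[
\La^{\{M'\}}\subseteq j^\infty\cE^{\{M\}}(\R)\iff M'\preceq L\iff M'\preceq S.
\]
If $M$ has moderate growth, then $K$ and $Q$ are equivalent to $L$ as well.
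\end{corollary}

\end{document}
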